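\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\disc}{\bigl|\chi^{(T)}_w-\mu^{(T)}_w\bigr|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Deterministic Random Walks without Rapid Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functional-router model moves indivisible tokens so as to follow a Markov chain.
We show that its single vertex discrepancy is $\Order((\pi_{\max}/\pi_{\min})\Delta\log N)$ for every lazy reversible chain with $N$ states and maximum degree $\Delta$, however slowly the chain mixes.
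Without laziness, one unavoidable term measuring near-periodicity is added.
For lazy symmetric chains we determine the worst-case discrepancy up to a constant factor as a function of $N$, $\Delta$ and the mixing time, for $\Delta$ between a constant and a small power of $N$.
\end{abstract}

\section{Introduction}
In a \emph{deterministic random walk}, each state of a Markov chain $P$ has a router that hands tokens to its neighbors in a prescribed order.
Let $\chi^{(t)}$ be the configuration of tokens at time $t$, and let $\mu^{(t)}=\chi^{(0)}P^t$.
The basic question is how large the \emph{single vertex discrepancy} $|\chi^{(t)}_w-\mu^{(t)}_w|$ can be.

\paragraph{Discrepancy on specific graphs.}
For the rotor-router model on $\mathbb{Z}^n$, with all tokens starting in one parity class, Cooper and Spencer~\cite{CS06} bounded the discrepancy by a constant.
Cooper et al.~\cite{CDFS10} showed that it can grow like $\sqrt t$ on regular trees.
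For lazy walks, it is $\Order(1)$ on tori of constant dimension and $\Order(n^{3/2})$ on the $n$-dimensional hypercube~\cite{FGS12,AB13}.

\paragraph{Discrepancy for general chains.}
Let $N$ be the number of states, $\Delta$ the maximum degree, $\pi$ the stationary distribution, $\gamma$ the spectral gap and $t^*$ the mixing rate.
Rabani et al.~\cite{RSW98} obtained $\Order(\Delta\gamma^{-1}\log N)$ for symmetric chains, and Kijima et al.~\cite{KKM15} obtained a bound polynomial in the size of the transition multigraph.
Shiraga et al.~\cite{SYKY13} introduced the functional-router model and proved
\begin{equation}\label{eq:old}
\disc\le 6\,\frac{\pi_w}{\pi_{\min}}\,\Delta\,t^*
\end{equation}
for the SRT router and any ergodic reversible chain.
They asked whether $\Delta$ or the ratio of stationary probabilities can be removed.
Berenbrink et al.~\cite{BKKMU15} obtained $\Order(d\min\{\sqrt{\gamma^{-1}\log N},\sqrt N\})$ for lazy simple random walks on $d$-regular graphs.
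Building on that work, Shiraga et al.~\cite{SYKY15} obtained $\Order((\pi_{\max}/\pi_{\min})\Delta\sqrt{t^*\log t^*})$ for lazy reversible chains.
These two are the best general bounds that we know of. Both are polynomial in $N$ for slowly mixing chains.

\paragraph{Our results.}
We replace $t^*$ in \eqref{eq:old} by
$\Order(\min\{\sqrt{t^\circ t^*},\ t^\circ+\log(1/\pi_w)\})$
for every ergodic reversible chain (Theorem~\ref{thm:main}).
Here $t^\circ\le t^*$ measures near-periodicity, and equals $1$ for lazy chains.
For lazy symmetric chains our bound is
\[
\Order\Bigl(\Delta\min\Bigl\{\sqrt{t^*},\ \sqrt{\log N\cdot\log(2+t^*/\log N)},\ \log N\Bigr\}\Bigr),
\]
and all three regimes are tight, whichever routers of bounded error are used (Theorems~\ref{thm:lazy} and~\ref{thm:lower}).
For the lazy simple random walk on any graph, the rotor-router has discrepancy $\Order(\deg(w)\sqrt{\log N})$, which is tight for bounded degree.
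We also show that neither $\Delta$ nor the ratio can be removed from \eqref{eq:old}.

The main step is a statement about Markov chains alone: every ergodic reversible chain satisfies
$\sum_{t\ge0}\|P^t_{w,\cdot}-P^{t+2}_{w,\cdot}\|_1=\Order(1+\log(1/\pi_w))$ (Theorem~\ref{thm:length}).
The summation by parts that reduces the discrepancy to such sums is from~\cite{BKKMU15,SYKY15}.
Bounding gradients of a transition kernel by entropy increments is a known technique~\cite{BDKY15}. Entropy dissipation is used in a related way in~\cite{Shk12,GNS}.
Our proof combines it with a martingale stopped on returning to $w$, and this is what removes the mixing time.

\paragraph{Organization.}
Section~\ref{sec:pre} collects facts on Markov chains, and Section~\ref{sec:model} states the model and the theorems.
Section~\ref{sec:upper} proves the upper bounds, which Section~\ref{sec:routers} specializes to particular routers.
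Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:app} treats combinatorial chains.

\section{Preliminaries: Reversible Chains}\label{sec:pre}
Throughout, $P$ is an ergodic transition matrix on a set $V$ of $N\ge2$ states, and is \emph{reversible}: $\pi_uP_{u,v}=\pi_vP_{v,u}$.
It is \emph{lazy} if $P_{v,v}\ge1/2$ for all $v$.
Let $\delta(v)=|\{u:P_{v,u}>0\}|$, $\Delta=\max_v\delta(v)$ and $\ME=\{(v,u):v\ne u,\ P_{v,u}>0\}$.
We write $\|\cdot\|$ for the $\ell_1$ norm. Constants hidden in $\Order$ and $\Omega$ are absolute.
The \emph{mixing rate} and the \emph{parity time} are
\[
t^*=\min\bigl\{t:\max_v\|P^t_{v,\cdot}-\pi\|\le\tfrac12\bigr\},\qquad
t^\circ=\min\bigl\{t\ge1:\max_v\|P^t_{v,\cdot}-P^{t+1}_{v,\cdot}\|\le1\bigr\}.
\]
The triangle inequality gives $t^\circ\le t^*$.
If $P$ is lazy, then $t^\circ=1$, since $\|P^0_{v,\cdot}-P_{v,\cdot}\|\le1$.

Fix $w\in V$, and let $(X_t)$ be the chain started at $w$. Put
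\[
p_t=P^t_{w,\cdot},\qquad a_t=\|p_t-p_{t+1}\|,\qquad b_t=\|p_t-p_{t+2}\|,\qquad \Lambda_w=\sum_{t\ge0}a_t .
\]
The sequence $a_t$ is nonincreasing.
Moreover $\|\xi P^{t^*}\|\le\|\xi\|/2$ whenever the entries of $\xi$ sum to zero~\cite[Appendix~A]{SYKY13}. Hence
\begin{equation}\label{eq:tail}
\sum_{t\ge t^*}a_t\le 2t^*a_{t^*}.
\end{equation}
The next lemma is a quantitative form of the zero-two law~\cite{OS70}. It is proved in Appendix~\ref{app:02}.
\begin{lemma}\label{lem:02}
For every $t\ge0$, $a_t\le4\sqrt{t^\circ/(t+1)}$.
\end{lemma}

Let $h_t=p_t/\pi$. Reversibility gives $h_{t+1}=Ph_t$ and $P^t_{u,w}=\pi_wh_t(u)$.
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi)$.
We write $\E_x$, $\Var_x$, $\Cov_x$ for moments under the distribution $P_{x,\cdot}$, and $\Ent_x(h)=\E_x[h\ln h]-\E_x[h]\ln\E_x[h]$ for $h\ge0$.
The relative entropy $H_t=\langle h_t,\ln h_t\rangle$ decreases from $H_0=\ln(1/\pi_w)$ to $0$, and
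\begin{equation}\label{eq:H}
H_s-H_{s+1}=\sum_x\pi_x\Ent_x(h_s).
\end{equation}
We use two standard inequalities, valid for $h\ge0$ and any function $\phi$:
\begin{equation}\label{eq:ent}
\E_x[h\phi]\le\Ent_x(h)+\E_x[h]\ln\E_x[e^\phi],\qquad \Var_x(\sqrt h)\le\Ent_x(h).
\end{equation}

\section{Model and Main Results}\label{sec:model}
\subsection{Functional-router model}
We use the model of~\cite{SYKY13}.
A \emph{router} at $v$ is a map $\sigma_v\colon\mathbb{Z}_{\ge0}\to\{u:P_{v,u}>0\}$. The token with index $j$ launched from $v$ goes to $\sigma_v(j)$.
Let $\I_{v,u}[z,z')=|\{j:z\le j<z',\ \sigma_v(j)=u\}|$.
Starting from any $\chi^{(0)}\in\mathbb{Z}_{\ge0}^V$, define
\[
S^{(t)}_v=\sum_{s<t}\chi^{(s)}_v,\qquad
Z^{(t)}_{v,u}=\I_{v,u}\bigl[S_v^{(t)},S_v^{(t+1)}\bigr),\qquad
\chi^{(t+1)}_u=\sum_vZ^{(t)}_{v,u},
\]
and $\mu^{(t)}=\chi^{(0)}P^t$.
We measure the routers by their cumulative error on non-loop edges:
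\[
D_{v,u}(z)=\I_{v,u}[0,z)-zP_{v,u},\qquad \Phi_\sigma=\sup_{(v,u)\in\ME,\ z\ge0}|D_{v,u}(z)|.
\]
For every $P$, the SRT router has $\Phi_\sigma\le1$ (see Section~\ref{sec:routers}).

\subsection{Main results}
Let
\[
\kappa_w=\pi_w\max_u\frac{\delta(u)}{\pi_u}\le\frac{\pi_w}{\pi_{\min}}\Delta,\qquad L_w=\ln\frac e{\pi_w}.
\]
The upper bounds hold for all initial configurations, all $w\in V$ and all $T\ge0$.

\begin{theorem}\label{thm:main}
For every ergodic reversible $P$,
\[
\disc=\Order\Bigl(\Phi_\sigma\kappa_w\min\bigl\{\sqrt{t^\circ t^*},\ t^\circ+L_w\bigr\}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:lazy}
Let $F(L,t)=\min\{\sqrt t,\ \sqrt{L\ln(2+t/L)},\ L\}$. If $P$ is also lazy, then
\[
\disc=\Order\bigl(\Phi_\sigma\kappa_wF(L_w,t^*)\bigr).
\]
\end{theorem}
Since $x\ln(e/x)$ increases on $(0,1]$, we have $\kappa_wL_w\le(\pi_{\max}/\pi_{\min})\Delta\ln(eN)$. This gives the bound in the abstract.
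The next theorem is stronger when no edge is much slower than the others.

\begin{theorem}\label{thm:srw}
Let $q=\min_{(v,u)\in\ME}\pi_vP_{v,u}$. If $P$ is ergodic, reversible and lazy, then
\[
\disc=\Order\Bigl(\Phi_\sigma\frac{\pi_w}{q}\sqrt{\ln(e/\pi_{\min})}\Bigr).
\]
\end{theorem}

For the lower bound, call a $d$-regular graph on $N$ vertices \emph{good} if $d\ge6$, its girth is at least $\frac12\log_dN$, and all adjacency eigenvalues but the largest have modulus at most $2\sqrt{d-1}$.
Infinitely many good graphs exist whenever $d-1$ is a prime congruent to $1$ modulo $4$~\cite{LPS88}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property.
Let $G$ be a good $d$-regular graph on $N$ vertices, let $\Phi\ge1$, let $\Delta$ be an integer with $C\Phi d\le\Delta\le N^{1/300}$, and put $R=\lfloor\frac1{300}\log_dN\rfloor$.
Suppose that $K=1$, or that $d=6$ and $1\le K\le R$.
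Then there are a lazy symmetric ergodic $P$ on $N$ states with maximum degree $\Delta$ and $t^*=\Order(2^KR)$, a state $w$ and a time $T$, such that for \emph{any} routers with $\Phi_\sigma\le\Phi$, some initial configuration gives
\[
\chi^{(T)}_w-\mu^{(T)}_w=\Omega\bigl(\Delta\sqrt{KR}\bigr).
\]
\end{theorem}
For $t\ge\ln N$, take $d=6$ and $K=\min\{R,\log_2(2+t/\ln N)\}$. This gives $t^*=\Order(t)$ and discrepancy $\Omega(\Delta F(\ln N,t))$.
Taking $K=1$ gives the same for $t=\log_dN$.
Every symmetric chain has $t^*=\Omega(\log_\Delta N)$, so Theorem~\ref{thm:lazy} is tight over the whole range of mixing rates.

\section{Analysis of the Point-wise Distance}\label{sec:upper}
\subsection{Reduction to the length of the trajectory}
Let $g_0(u)=P^0_{u,w}$, and let $g_s(u)=P^s_{u,w}-P^{s-1}_{u,w}$ for $s\ge1$.

\begin{lemma}[cf.~\cite{BKKMU15,SYKY15}]\label{lem:red}
We have $\chi^{(T)}_w-\mu^{(T)}_w=\sum_{(v,u)\in\ME}C_{v,u}$, where
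\begin{align}
C_{v,u}&=\sum_{t=0}^{T-1}\bigl(Z^{(t)}_{v,u}-\chi^{(t)}_vP_{v,u}\bigr)\bigl(P^{T-t-1}_{u,w}-P^{T-t-1}_{v,w}\bigr)\label{eq:C1}\\
&=\sum_{t=1}^{T}D_{v,u}\bigl(S^{(t)}_v\bigr)\bigl(g_{T-t}(u)-g_{T-t}(v)\bigr).\label{eq:C2}
\end{align}
In particular, $\disc\le2\Phi_\sigma\kappa_w(1+\Lambda_w)$.
\end{lemma}
\begin{proof}
For each $v$, the errors $Z^{(t)}_{v,u}-\chi^{(t)}_vP_{v,u}$ sum to zero over all $u\in V$.
So, with unit vectors $e_u$,
\[
\chi^{(t+1)}-\chi^{(t)}P=\sum_{(v,u)\in\ME}\bigl(Z^{(t)}_{v,u}-\chi^{(t)}_vP_{v,u}\bigr)(e_u-e_v).
\]
Multiplying by $P^{T-t-1}$ and summing over $t$ gives \eqref{eq:C1}.
Each error equals $D_{v,u}(S_v^{(t+1)})-D_{v,u}(S_v^{(t)})$, and $D_{v,u}(0)=0$, so summation by parts gives \eqref{eq:C2}.
Finally, for $s\ge1$,
\[
\sum_{(v,u)\in\ME}|g_s(u)-g_s(v)|\le2\sum_u\delta(u)\frac{\pi_w}{\pi_u}\,|p_s(u)-p_{s-1}(u)|\le2\kappa_wa_{s-1},
\]
and for $s=0$ the left side is at most $2\delta(w)\le2\kappa_w$.
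\end{proof}

\subsection{The trajectory has logarithmic length}
\begin{theorem}\label{thm:length}
For every ergodic reversible $P$, we have $\sum_{t\ge0}b_t\le32+1026\ln(1/\pi_w)$.
\end{theorem}
\begin{proof}
Let $\lambda=1/64$.
For $h\ge0$ and $|g|\le1$, apply \eqref{eq:ent} with $\phi=\lambda(g-\E_xg)$.
Since $e^y\le1+y+y^2$ for $|y|\le1$, we get
\begin{equation}\label{eq:cov}
\Cov_x(h,g)\le\lambda^{-1}\Ent_x(h)+\lambda\,\E_x[h]\,\Var_x(g).
\end{equation}
Let $m$ be a power of two, and let $8m\le t<16m$.
Choose $f\colon V\to[-1,1]$ with $b_t=(p_t-p_{t+2})f$.
Then $M_j=(P^{t+2-j}f)(X_j)$, $0\le j\le t+2$, is a martingale bounded by $1$.
For any $s\le t$ and $g=P^{t-s}f$,
\[
b_t=\langle h_s,g\rangle-\langle Ph_s,Pg\rangle=\sum_x\pi_x\Cov_x(h_s,g).
\]
Also $\sum_x\pi_x\E_x[h_s]\Var_x(g)=\sum_xp_{s+1}(x)\Var_x(g)=\E(M_{s+2}-M_{s+1})^2$.
Apply \eqref{eq:cov} and \eqref{eq:H}, and sum over $m-1\le s\le2m-2$. Martingale increments are orthogonal, so
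\begin{equation}\label{eq:mb}
m\,b_t\le\lambda^{-1}(H_{m-1}-H_{2m-1})+\lambda\Var(M_{2m}).
\end{equation}

To bound the variance, let $\rho$ be the first even time in $[2m,4m)$ at which the chain is at $w$, and let $\rho=4m$ if there is none.
Put $r_m=\frac1m\sum_{j<m}P^{2j}_{w,w}$.
The expected number of visits to $w$ at even times in $[2m,4m)$ is $2mr_{2m}-mr_m$.
By the strong Markov property, it is at most $\Pr[\rho<4m]\,mr_m$. Hence
\[
\Pr[\rho=4m]\le2\Bigl(1-\frac{r_{2m}}{r_m}\Bigr)\le2\ln\frac{r_m}{r_{2m}}.
\]
Let $c=p_{t+2-2m}f$. Always $|M_\rho-c|\le2$.
If $\rho<4m$, then $M_\rho=p_{t+2-\rho}f$.
The times $t+2-\rho$ and $t+2-2m$ have the same parity and lie in $[4m,16m]$, so $|M_\rho-c|\le\sum_{i=4m}^{16m-1}b_i$ in this case.
By optional stopping, $M_{2m}=\E[M_\rho\mid X_0,\dots,X_{2m}]$. Therefore
\[
\Var(M_{2m})\le\E(M_\rho-c)^2\le8\ln\frac{r_m}{r_{2m}}+2\sum_{i=4m}^{16m-1}b_i .
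\]
Substitute this into \eqref{eq:mb} and sum over the $8m$ values of $t$:
\[
\sum_{t=8m}^{16m-1}b_t\le\frac8\lambda(H_{m-1}-H_{2m-1})+64\lambda\ln\frac{r_m}{r_{2m}}+16\lambda\sum_{i=4m}^{16m-1}b_i .
\]
Now sum over $m=1,2,4,\dots$.
The first two terms telescope, with $H_0=\ln(1/\pi_w)$, $r_1=1$ and $r_m\to\pi_w$.
Each $i$ lies in at most two of the intervals $[4m,16m)$.
The sum $\Sigma=\sum_tb_t$ is finite by ergodicity, and $b_t\le2$ for the first eight terms.
Thus $\Sigma-16\le513\ln(1/\pi_w)+\Sigma/2$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi_t=p_t-p_{t+1}$. For $t\ge t^\circ$,
\[
2\xi_t=(p_t-p_{t+2})+\xi_{t-t^\circ}\bigl(P^{t^\circ}-P^{t^\circ+1}\bigr).
\]
Every row of the last matrix has norm at most $1$, so $2a_t\le b_t+a_{t-t^\circ}$.
Summing gives $2(\Lambda_w-2t^\circ)\le\sum_tb_t+\Lambda_w$.
On the other hand, Lemma~\ref{lem:02} and \eqref{eq:tail} give $\Lambda_w\le16\sqrt{t^\circ t^*}$.
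With Theorem~\ref{thm:length},
\begin{equation}\label{eq:Lam}
\Lambda_w\le\min\bigl\{16\sqrt{t^\circ t^*},\ 4t^\circ+1026L_w\bigr\},
\end{equation}
and Lemma~\ref{lem:red} completes the proof.
\end{proof}

\subsection{Lazy chains}
\begin{lemma}\label{lem:lazy}
Suppose $P$ is lazy.
\begin{enumerate}
\item[(i)] For every symmetric $\varphi\colon V^2\to\mathbb{R}_{\ge0}$,
\[
\sum_{x,y}\pi_xP_{x,y}|h_s(x)-h_s(y)|\,\varphi(x,y)\le\Bigl(8(H_s-H_{s+1})\sum_{x,y}p_s(x)P_{x,y}\varphi(x,y)^2\Bigr)^{1/2}.
\]
\item[(ii)] For $0\le i<j\le t$, we have $(j-i)a_t\le2\sqrt{H_i-H_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $g$, keeping only the terms with $y=x$ or $y'=x$ gives
\begin{equation}\label{eq:var}
\Var_x(g)=\frac12\sum_{y,y'}P_{x,y}P_{x,y'}(g(y)-g(y'))^2\ge\frac12\sum_yP_{x,y}(g(y)-g(x))^2 .
\end{equation}
With \eqref{eq:H} and \eqref{eq:ent}, this yields
$\sum_{x,y}\pi_xP_{x,y}(\sqrt{h_s(x)}-\sqrt{h_s(y)})^2\le2(H_s-H_{s+1})$.
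Now (i) follows from the Cauchy--Schwarz inequality, $(\sqrt a+\sqrt b)^2\le2(a+b)$, and the symmetry of $\pi_xP_{x,y}\varphi(x,y)^2$.

For (ii), choose $|f|\le1$ with $a_t=(p_t-p_{t+1})f$, and let $M_s=(P^{t+1-s}f)(X_s)$.
With $g=P^{t-s}f$, part (i) and \eqref{eq:var} give
\[
a_t=\frac12\sum_{x,y}\pi_xP_{x,y}\bigl(h_s(x)-h_s(y)\bigr)\bigl(g(x)-g(y)\bigr)\le2\sqrt{(H_s-H_{s+1})\,\E(M_{s+1}-M_s)^2}.
\]
Sum over $i\le s<j$, and use Cauchy--Schwarz with $\sum_s\E(M_{s+1}-M_s)^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
Write $L=L_w$. We show that
\begin{equation}\label{eq:F}
\Lambda_w=\Order(F(L,t^*)),
\end{equation}
which suffices by Lemma~\ref{lem:red}.
By \eqref{eq:Lam}, only the middle term of $F$ remains.
Let $m_0=\lceil L\rceil$, and let $k\ge0$ be least with $2^{k+1}m_0\ge t^*$.
Lemma~\ref{lem:02} gives $\sum_{t<2m_0}a_t=\Order(\sqrt L)$.
Lemma~\ref{lem:lazy}(ii) gives $\sum_{t=2m}^{4m-1}a_t\le4\sqrt{H_m-H_{2m}}$.
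By Cauchy--Schwarz, the blocks $m=m_0,2m_0,\dots,2^{k-1}m_0$ together contribute at most $4\sqrt{kL}$.
Lemma~\ref{lem:lazy}(ii) also gives $a_t\le2\sqrt L/t$, so the terms with $t\ge t^*$ contribute at most $4\sqrt L$ by \eqref{eq:tail}.
Since $k=\Order(\ln(2+t^*/L))$, we obtain \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srw}]
Let $L=\ln(e/\pi_{\min})$, and define the seminorm $\mathcal{D}(\phi)=\sum_{x,y}\pi_xP_{x,y}|\phi(x)-\phi(y)|$.
It is at most $2\sum_x\pi_x|\phi(x)|$.
By \eqref{eq:C2},
\[
\disc\le\Phi_\sigma\frac{\pi_w}q\Bigl(2+\sum_{t\ge0}\mathcal{D}(h_t-h_{t+1})\Bigr).
\]
The terms with $t<\lceil L\rceil$ sum to $\Order(\sqrt L)$ by Lemma~\ref{lem:02}.
For the others, let $h^y_s=P^s_{y,\cdot}/\pi$.
Lemma~\ref{lem:lazy}(i) with $\varphi=1$, applied to the chain started at $y$, gives $\sum_{s<m}\mathcal{D}(h^y_s)\le\sqrt{8mL}$.
Since $h_{m+s}-h_{m+s+1}=\sum_y(p_m(y)-p_{m+1}(y))h^y_s$,
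\[
\sum_{t=m}^{2m-1}\mathcal{D}(h_t-h_{t+1})\le a_m\sqrt{8mL}\le\frac{6L}{\sqrt m}.
\]
Summing over $m=2^i\lceil L\rceil$, $i\ge0$, gives $\Order(\sqrt L)$.
\end{proof}

\section{Specific Functional-routers}\label{sec:routers}
\paragraph{SRT router.}
This router chooses $\sigma_v(i)$ to minimize $(\I_{v,u}[0,i)+1)/P_{v,u}$ among those $u$ with $\I_{v,u}[0,i)<(i+1)P_{v,u}$. We break ties in a fixed order.
It satisfies $|D_{v,u}(z)|<1$ for all $v,u,z$~\cite{T80,AHMP}.
Since $\sqrt{t^\circ t^*}\le t^*$, Theorem~\ref{thm:main} contains \eqref{eq:old} up to the constant.

\paragraph{Billiard router.}
Here $|D_{v,u}(z)|\le1+\Delta P_{v,u}$~\cite[Section~5.2]{SYKY13}.
Since $\sum_vP_{v,u}\le\pi_u/\pi_{\min}$, \eqref{eq:C2} bounds the discrepancy by $(4\Delta/\pi_{\min})\sum_{s,u}\pi_u|g_s(u)|=4\Delta(\pi_w/\pi_{\min})(1+\Lambda_w)$.
So Theorems~\ref{thm:main} and~\ref{thm:lazy} hold with $\Delta\pi_w/\pi_{\min}$ in place of $\Phi_\sigma\kappa_w$.

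\paragraph{Rotor-router.}
For the lazy simple random walk on a graph, $\sigma_v$ cycles in any fixed order through the $\deg(v)$ neighbors of $v$ and $\deg(v)$ copies of $v$.
Then $\Phi_\sigma\le1$, $\pi_w/q=2\deg(w)$ and $\pi_{\min}\ge N^{-2}$. Theorem~\ref{thm:srw} gives the following.
\begin{corollary}\label{cor:rotor}
On every connected simple graph, the lazy rotor-router model satisfies $\disc=\Order(\deg(w)\sqrt{\log N})$.
\end{corollary}

\paragraph{Alternating routers.}
A small change of the model removes $t^\circ$.
Give each vertex two SRT routers, one used at even times and one at odd times.
\begin{corollary}
With alternating routers, $\disc=\Order(\kappa_wL_w)$ for every ergodic reversible $P$.
\end{corollary}
\begin{proof}
The error on an edge at time $t$ is now $D^{(t+1)}-D^{(t-1)}$, where $D^{(t+1)}$ is the cumulative error of the router just used, and $D^{(0)}=D^{(-1)}=0$.
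Summation by parts in \eqref{eq:C1} replaces $g_s$ by $P^s_{\cdot,w}-P^{s-2}_{\cdot,w}$, with negative powers read as $0$.
The discrepancy is thus at most $2\kappa_w(2+\sum_tb_t)$, and Theorem~\ref{thm:length} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Let $|v|$ denote the graph distance from $w$ to $v$. The next lemma is proved in Appendix~\ref{app:level}.
\begin{lemma}\label{lem:level}
Let $G$ be $d$-regular with $d\ge6$, and suppose that the ball of radius $R\ge1$ around $w$ induces a tree.
Let $\theta\in[1/2,1]$ and $c\in\{1/4,1/2\}$.
Consider the chain that crosses each edge $\{u,v\}$ with probability $(c/d)\theta^{\min\{|u|,|v|,R\}}$, and otherwise stays put.
Then for each $0\le j<R$ there is a time $s_j=\Order(R\theta^{-R})$ with $\Pr[|X_{s_j}|=j]=\Omega(\ell^{-1/2})$, where $\ell=\min\{R,1/(1-\theta)\}$.
\end{lemma}

\subsection{Arbitrary routers}
We attach very slow edges to the vertices near $w$.
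The initial configuration then makes each of them deliver a token at the moment when it affects $w$ most.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $N\ge C^{300}$, we may assume that $N$ is large.

\emph{The chain.}
Fix a vertex $w$, and let $Q$ be the chain of Lemma~\ref{lem:level} with $c=1/4$ and $\theta=2^{-K/R}$.
Let $B=\{v:|v|<R\}$. Since $1-\theta\ge K/(2R)$, the lemma gives
\begin{equation}\label{eq:gain}
\sum_{v\in B}Q^{s_{|v|}}_{v,w}=\Omega(\sqrt{KR}).
\end{equation}
Let $A$ be the simple random walk on $G$, and $\beta=2^{-K}/4$.
Then $Q=\beta A+(1-\beta)Q'$ with $Q'$ symmetric and stochastic.
On vectors with zero sum, $A$ has $\ell_2$ operator norm at most $\min\{3/4,d^{-1/10}\}$.
Hence $|Q^t_{u,v}-1/N|\le(1-\beta/4)^t$.
So there is an integer $\tau=\Order(2^K\ln N)$, larger than all $s_j$, with
\begin{equation}\label{eq:flat}
\frac1{2N}\le Q^t_{u,v}\le\frac2N\qquad(t\ge\tau).
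\end{equation}
Put $T=2\tau$, $k=\Delta-d-1$, $n=N^{1/100}$ and $W_t=\sum_{s<t}Q^s$.
Each of $T$, $\Phi$ and $(k+1)|B|$ is at most $n$.

Each row of the symmetric matrix $W_T$ has at most $nN^{1/2}$ entries above $N^{-1/2}$.
We can therefore greedily choose a set $Y$ of $k|B|$ vertices outside $B$ with
\begin{equation}\label{eq:far}
(W_T)_{y,u}\le N^{-1/2}\qquad(y\in Y,\ u\in B\cup Y,\ u\ne y).
\end{equation}
In particular, no edge of $G$ joins $Y$ to $B$.
Assign to each $y\in Y$ a vertex $v(y)\in B$, using each vertex of $B$ exactly $k$ times.
Obtain $P$ from $Q$ by adding \emph{slow edges} $P_{y,v(y)}=P_{v(y),y}=\varepsilon$ and reducing the diagonal accordingly.
For small $\varepsilon>0$, the chain $P$ is lazy and symmetric, and has maximum degree $\Delta$.

Also $P=\beta A+(1-\beta)P'$ with $P'$ symmetric and stochastic.
Thus $P^t$ is a mixture of products in which the number of factors $A$ is binomial with parameters $t$ and $\beta$.
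Any product with $j$ such factors has all rows within $\ell_1$ distance $\sqrt Nd^{-j/10}$ of uniform.
Hence $t^*=\Order(\beta^{-1}\log_dN)=\Order(2^KR)$.
In both cases of the theorem, \eqref{eq:F} now gives $\Lambda_w=\Order(\sqrt{KR})$.

\emph{The initial configuration.}
Let routers with $\Phi_\sigma\le\Phi$ be given.
The \emph{marks} of a directed slow edge $(u,u')$ are the numbers $\varepsilon j$ with $\sigma_u(j)=u'$.
The number of marks in an interval of $[0,\infty)$ differs from its length by at most $2\Phi+1$.
So each edge $(y,v(y))$ has a mark $\phi_y\in[1,2\Phi+3]$.

We take $\chi^{(0)}=\lfloor\alpha/\varepsilon\rfloor$, where $\alpha$ equals some $x\in[1,2]$ on $B$, satisfies $\alpha_y\in[0,\phi_y]$ on $Y$, and vanishes elsewhere.
Then $1\le\|\alpha\|\le5n^2$.
Lemma~\ref{lem:red} bounds $\chi^{(t)}-\mu^{(t)}$ independently of $\varepsilon$, so for $t\le T$,
\[
\varepsilon\chi^{(t)}=\alpha Q^t+o(1),\qquad\varepsilon S^{(t)}=\alpha W_t+o(1)\qquad(\varepsilon\to0).
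\]
These estimates are uniform in $\alpha$ and in the routers, so one small $\varepsilon$ will serve for all routers.

We first choose $x$.
For $v\in B$, let $\gamma_v=\sum_{u\in B}(W_\tau)_{u,v}\in[1,\tau]$.
By \eqref{eq:flat} and \eqref{eq:far}, whatever the $\alpha_y$ are,
\[
0\le(\alpha W_t)_v-x\gamma_v\le5n^2N^{-1/2}+10n^3/N\le N^{-1/4}\qquad(\tau\le t\le T).
\]
The slow edges leaving $B$ have $\Order(n^2)$ marks in $[0,2\tau+1]$ altogether.
A mark $\phi$ of an edge leaving $v$ satisfies $|x\gamma_v-\phi|\le2N^{-1/4}$ only for a set of $x$ of measure at most $4N^{-1/4}$.
Choose $x\in[1,2]$ outside all these sets.
Then \emph{no slow edge leaving $B$ is used at a time in $[\tau,T)$}.

We next choose the $\alpha_y$.
Let $t_y=T-1-s_{|v(y)|}\in[\tau,T)$, and consider the equations
\[
\tfrac12\bigl(\alpha W_{t_y}+\alpha W_{t_y+1}\bigr)_y=\phi_y\qquad(y\in Y).
\]
In the equation for $y$, the coefficient of $\alpha_y$ is at least $1$, and the other terms sum to a number in $[0,1]$ by \eqref{eq:far}.
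Solving each equation for its own variable therefore defines a continuous map of $\prod_y[0,\phi_y]$ into itself. By Brouwer's theorem, the system has a solution in this box.
By \eqref{eq:flat}, $(\alpha Q^{t_y})_y\ge1/(2N)$, so $S^{(t_y)}_y<\phi_y/\varepsilon<S^{(t_y+1)}_y$ for small $\varepsilon$.
Thus \emph{$y$ sends a token to $v(y)$ at time $t_y$}.

\emph{The discrepancy.}
By \eqref{eq:C2}, the edges of $G$ contribute at most $2\Phi d(1+\Lambda_w)=\Order(\Phi d\sqrt{KR})$ in absolute value.
For the slow edges we use \eqref{eq:C1}, with $\varepsilon$ small.
\begin{itemize}
\item For $t<\tau$, the first factor is at most $2\Phi$ in absolute value, and the second is $\Order(1/N)$ by \eqref{eq:flat}. These terms total $\Order(n^3/N)$.
\item For $t\ge\tau$, we have $\varepsilon\chi^{(t)}_v=\Order(n^2/N)$ for all $v$. So the terms containing $\chi^{(t)}_vP_{v,u}$ total $\Order(n^4/N)$.
\item For $t\ge\tau$, only the edges $(y,v(y))$ carry tokens, at most $2\Phi+1$ each per step. By \eqref{eq:far}, the terms $Z^{(t)}_{y,v(y)}P^{T-t-1}_{y,w}$ total $\Order(n^3N^{-1/2})$.
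\end{itemize}
The remaining terms $Z^{(t)}_{y,v(y)}P^{T-t-1}_{v(y),w}$ are nonnegative, and those with $t=t_y$ sum to $\Omega(k\sqrt{KR})$ by \eqref{eq:gain}.
Hence $\chi^{(T)}_w-\mu^{(T)}_w\ge\Omega(\Delta\sqrt{KR})-\Order(\Phi d\sqrt{KR})-1$.
This proves the theorem when $C$ is large enough.
\end{proof}

\subsection{Periodic routers}
The following examples concern the other parameters in our bounds. Their proofs are in Appendix~\ref{app:periodic}.
\begin{proposition}\label{prop:ex}
For suitable initial configurations and times, the discrepancy is
\begin{enumerate}
\item[(a)] $\Omega(d\sqrt g)$ for every lazy rotor-router model on a connected $d$-regular graph with $d\ge6$ and girth $g\ge6$;
\item[(b)] $N^{\Omega(1)}$ for the SRT router on a family of lazy reversible chains with $\Delta=4$ and $t^*=\Order(\log N)$;
\item[(c)] $\Omega(t^*)$ for the SRT router on a family of symmetric chains with $N=2$ and $t^*\to\infty$.
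\end{enumerate}
\end{proposition}
Part (a) shows that Corollary~\ref{cor:rotor} is tight for bounded degree.
Part (b) shows that no bound polynomial in $\Delta$, $t^*$ and $\log N$ alone is possible.
Part (c) shows that $t^\circ$ cannot be dropped from Theorem~\ref{thm:main}.

\section{Bounds for Combinatorial Chains}\label{sec:app}
Section~6 of~\cite{SYKY13} considers three lazy symmetric chains. We apply our theorems to them with the SRT router.

The chain on $0$-$1$ knapsack solutions with $n$ items has $\pi_w/q=2n$ and $N\le2^n$.
The chain on the matchings of a graph with $n$ vertices and $m$ edges has $\pi_w/q\le2m$ and $N\le n^n$.
For both we use Theorem~\ref{thm:srw}, which needs no estimate of the mixing time.
The chain on the linear extensions of an $n$-element poset has $\Delta\le n$, $N\le n^n$ and $t^*=\Order(n^3\log n)$~\cite{BD99}. For it we use Theorem~\ref{thm:lazy}.
In the table, $\alpha>0$ is an arbitrary constant, on which the hidden constants in the two older knapsack bounds may depend.

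\begin{center}
\begin{tabular}{l|lll}
 & \cite{SYKY13} & implied by \cite{SYKY15} & this paper\\ \hline
knapsack solutions & $\Order(n^{11/2+\alpha})$ & $\Order(n^{13/4+\alpha})$ & $\Order(n^{3/2})$\\
linear extensions & $\Order(n^4\log n)$ & $\Order(n^{5/2}\log n)$ & $\Order(n^{3/2}\log n)$\\
matchings & $\Order(m^2n^2\log n)$ & $\Order(m^{3/2}n\log n)$ & $\Order(m\sqrt{n\log n})$
\end{tabular}
\end{center}

More generally, Kijima et al.~\cite{KKM15} asked for a discrepancy polynomial in the input size for chains on combinatorial objects.
By Theorem~\ref{thm:lazy}, this holds for every lazy symmetric ergodic chain of polynomial degree on objects of polynomial size, even if it mixes exponentially slowly.

\section{Concluding Remarks}
For lazy reversible chains, the discrepancy is bounded independently of the mixing time, and for lazy symmetric chains its worst-case order is $\Delta F(\log N,t^*)$ in the range of Theorem~\ref{thm:lower}.
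We have not determined the exact joint dependence on $\pi_w/\pi_{\min}$ or $t^\circ$ and the other parameters. Proposition~\ref{prop:ex} shows only that neither can be omitted.
Our bounds also need a bounded cumulative error, so they do not cover the van der Corput router of~\cite{SYKY13}.

\appendix
\section{Proof of Lemma~\ref{lem:02}}\label{app:02}
Let $k=t^\circ$ and $\bar P=(I+P)/2$.
By the definition of $t^\circ$, there is a nonnegative matrix $U$ with row sums $1/2$ such that $U\le P^k$ and $U\le P^{k+1}$ entrywise.
Then $P^{k+1}=U\bar P+U'$, where $U'=\frac12(P^{k+1}-U)+\frac12(P^k-U)P$ is nonnegative with row sums $1/2$.
Since $P^{k+1}$ commutes with $\bar P$, induction on $n$ gives
\[
P^{n(k+1)}=\sum_{j=0}^nA_{n,j}\bar P^j,\qquad A_{n+1,j}=A_{n,j-1}U+A_{n,j}U',
\]
where $A_{n,j}$ is nonnegative with row sums $\binom nj2^{-n}$.
The binomial coefficients are unimodal, so each row of $\bar P^j(I-P)$ has norm at most $2\max_i\binom ji2^{-j}\le2/\sqrt{j+1}$.
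Take $n=\lfloor t/(k+1)\rfloor$, and let $J$ be binomial with parameters $n$ and $1/2$. Then
\[
a_t\le a_{n(k+1)}\le2\,\E\bigl[(J+1)^{-1/2}\bigr]\le2\sqrt{\E\bigl[(J+1)^{-1}\bigr]}\le2\sqrt{\frac2{n+1}}\le4\sqrt{\frac k{t+1}}.\qed
\]

\section{Supplemental Proofs for Section~\ref{sec:lower}}
\subsection{Proof of Lemma~\ref{lem:level}}\label{app:level}
Until it reaches $R$, the level $|X_t|$ is a birth-and-death chain.
At level $i$ it increases with probability at least $\theta^i/5$, an increase is at least $5/2$ times as likely as a decrease, and it changes with probability at most $\theta^i$.

Let $\eta_i$ be the passage time from level $i$ to level $i+1$. These times are independent.
By comparison with a biased walk on $\mathbb{Z}$, the number of jumps in a passage has bounded second moment.
Given the jumps, each holding time is geometric with mean at most $5\theta^{-i}$.
Hence $\E\eta_i^2=\Order(\theta^{-2i})$.
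So the hitting time of level $j$ has mean $\Order(R\theta^{-j})$ and variance $\Order(\ell\theta^{-2j})$.

By Chebyshev's inequality, with probability at least $1/2$ the hitting time lies in an interval of length $\Order(\sqrt\ell\,\theta^{-j})$ around its mean.
Among the $\lceil\theta^{-j}\rceil$ times beginning with it, the expected number spent at level $j$ is at least $(1-1/e)\theta^{-j}$.
Thus the expected time spent at level $j$ during some fixed interval of length $\Order(\sqrt\ell\,\theta^{-j})$ is $\Omega(\theta^{-j})$.
Averaging over this interval gives $s_j$. \qed

\subsection{Proof of Proposition~\ref{prop:ex}}\label{app:periodic}
Parts (a) and (b) use the parity-forcing method of~\cite{CS06,CDFS10}.
\begin{lemma}\label{lem:force}
Let $P$ be lazy, and let every router have period $r$, with $\I_{v,u}[0,r)=rP_{v,u}$.
Suppose that, loops aside, the ball of radius $2T$ around $w$ induces a tree in which every $v$ with $|v|<2T$ has at least $k\ge2$ children.
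Suppose also that $rP_{v,v^-}$ is coprime to $r$ for each $v\ne w$ in the ball, where $v^-$ is the parent of $v$.
Then some initial configuration gives
\[
\disc\ge\frac{k-1}4\sum_u\max_{s<T}P^s_{u,w}.
\]
\end{lemma}
\begin{proof}
Let $|v|\le T$ and $t<T$, and add $r^t$ initial tokens at a descendant $v'$ of $v$ at distance $t$.
By periodicity and induction, this changes $\chi^{(s)}$ by $r^tP^s_{v',\cdot}$ for $s\le t$.
For $s<t$ the change is divisible by $r$.
For $s=t$, the only vertex of level at most $|v|$ that is affected is $v$, and it gains a number coprime to $r$.
Treat the pairs $(t,|v|)$ in increasing lexicographic order.
In this way we can prescribe $\chi^{(t)}_v$ modulo $r$ for all $t<T$ and $|v|\le T$, and hence $S^{(t)}_v$ modulo $r$ for all $1\le t\le T$ and $|v|\le T$.

By \eqref{eq:C2}, $\chi^{(T)}_w-\mu^{(T)}_w=\sum_{t=1}^T\sum_{|v|\le T}\psi_{v,T-t}(S^{(t)}_v)$, where
\[
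\psi_{v,s}(z)=\sum_{u\ne v}D_{v,u}(z)\bigl(g_s(u)-g_s(v)\bigr)
\]
has period $r$.
We have $\psi_{v,s}(z+1)-\psi_{v,s}(z)=g_s(\sigma_v(z))-(Pg_s)(v)$, and $\sigma_v$ takes both values $v$ and $v^-$.
So $\max\psi_{v,s}-\min\psi_{v,s}\ge\frac12|g_s(v^-)-g_s(v)|$ for $v\ne w$.
Prescribing either all the maxima or all the minima gives a discrepancy of at least
\[
\frac14\sum_{s<T}\sum_{0<|v|\le T}\bigl(|g_s(v^-)|-|g_s(v)|\bigr)\ge\frac{k-1}4\sum_u\sum_{s<T}|g_s(u)|.
\]
Here we used that $g_s(u)=0$ for $|u|>s$. Finally, $P^s_{u,w}=\sum_{i\le s}g_i(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
(a) Apply Lemma~\ref{lem:force} with $r=2d$, $k=d-1$ and $T=\lfloor(g-2)/4\rfloor$.
Lemma~\ref{lem:level}, with $\theta=1$, $c=1/2$ and $R$ a small constant multiple of $T$, gives $\sum_u\max_{s<T}P^s_{u,w}=\Omega(\sqrt T)$.
For bounded $T$, the term $u=w$ suffices.

(b) Take the complete binary tree of depth $2T$ with root $w$.
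The chain moves to the parent with probability $3/10$, moves to each child with probability $1/10$, and otherwise stays put.
The SRT routers have period $10$, because $D_{v,u}(10)$ is an integer of modulus less than $1$.
The depth has drift at most $-1/10$ away from the root, so the expected time to reach $w$ from $u$ is at most $10|u|$.

Couple two copies of the chain by moving one at a time until their depths agree, and keeping the depths equal afterwards.
They have met by the time the initially deeper one reaches $w$, so $t^*=\Order(T)=\Order(\log N)$.
For $|u|\le T/20$, Markov's inequality shows that $w$ is reached before time $T$ with probability at least $1/2$. Hence $\max_{s<T}P^s_{u,w}\ge1/(2T)$.
Lemma~\ref{lem:force} gives a discrepancy of at least $2^{\lfloor T/20\rfloor}/(8T)=N^{\Omega(1)}$.

(c) Let $r\ge8$ be a multiple of $4$, and take two states with $P_{1,1}=P_{2,2}=1/r$. Then $t^*=\Theta(r)$.
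Each SRT router has period $r$ and uses its loop once per period, at index $r-2$ or $r-1$.
Start from $\chi^{(0)}=(3r/4,r/4)$.
No token stays in the first step. In the second step, each router completes its period and one token stays at each state.
Hence $\chi^{(t)}$ alternates between $(3r/4,r/4)$ and $(r/4,3r/4)$ forever, while $\mu^{(t)}\to(r/2,r/2)$.
\end{proof}

\end{document}
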